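\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\forb}{forb}
\DeclareMathOperator{\Avoid}{Avoid}

\title{A Short Proof of the Stability Theorem for $Q_3(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q_3(t)$ be the two-rowed matrix with one column of 0's, one column of 1's, and $t$ copies of each of the two other columns. Sali and Spiro proved that an $m$-rowed simple matrix with $\omega(m\log m)$ columns and no configuration $Q_3(t)$ is largely made up of pieces resembling the product $I\times I^c$. We give a short, self-contained proof based on laminar families. It needs no assumption on the number of columns, and it discards at most $2tm$ of them instead of $O(m\log m)$. As a consequence, for every finite forbidden family containing $Q_3(t)$, graph products of $I$ and $I^c$ are optimal up to a constant factor and a linear term.
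\end{abstract}

\maketitle

\section{Introduction}

Stability theorems in extremal graph theory say that a large graph without a given subgraph must resemble a standard construction. The same question can be asked about set systems without a given trace, and it is most conveniently phrased in terms of matrices. A (0,1)-matrix is \emph{simple} if its columns are distinct. We write $F\prec A$, and call $F$ a \emph{configuration} of $A$, if permuting the rows and columns of some submatrix of $A$ gives $F$. The number of columns of $A$ is $|A|$. For a family $\cF$ of matrices put
\begin{align*}
\Avoid(m,\cF)&=\{A : A\text{ is simple with $m$ rows, and }F\nprec A\text{ for all }F\in\cF\},\\
\forb(m,\cF)&=\max\{|A| : A\in\Avoid(m,\cF)\}.
\end{align*}
The survey \cite{survey} describes what is known about this function.

Let $I_k$ be the $k\times k$ identity matrix, and let $I_k^c$ be obtained from it by exchanging 0's and 1's. The product $A\times B$ has one column for each way of writing a column of $A$ above a column of $B$. For a fixed integer $t\ge2$ we study
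\[
Q_3(t)=\left[\begin{array}{c|c|c|c}
0&1\cdots1&0\cdots0&1\\
0&0\cdots0&1\cdots1&1
\end{array}\right],
\]
where each of the two middle blocks has $t$ columns. This configuration is avoided by $I\times I^c$.

Anstee, Ferguson and Sali \cite{AFS} showed that $\forb(m,Q_3(2))=\lfloor m^2/4\rfloor+m+1$. Anstee, Kreiswirth, Li, Sali and Seok \cite{AKLSS} described the matrices that come within about $m/2$ columns of this bound. For general $t$, Anstee and Koch \cite{AK} proved that the bound becomes linear when a repeated identity matrix is also forbidden. The main structural result of Sali and Spiro \cite[Theorem~4.3]{SS} is a stability theorem that applies far below the extremal size, namely to every $A\in\Avoid(m,Q_3(t))$ with $|A|=\omega(m\log m)$.

Their proof is the only one we know of. It chooses a largest repeated identity matrix in $A$, subject to a second extremal condition, and analyses the other rows by exchange arguments and the theorem of Anstee and Koch. This is repeated for up to $\log m$ rounds, each of which loses $O(m)$ columns.

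In this paper we prove the theorem directly. We regard each row as a set of columns, and find that these sets nearly form two laminar families. The required structure appears after three deletions of $O(m)$ columns each. No earlier result on forbidden configurations is used, and the error term improves from $O(m\log m)$ to $2tm$.

Several ingredients have precedents. Deleting the few columns that violate a near-containment between two rows is an established technique in this area; the closest instance we know is the lemma on directed cycles in \cite[Section~4]{AK}. Replacing sets by their complements to obtain a laminar family is a standard device for cross-free families, which go back to Edmonds and Giles \cite{EG}. Lemma~\ref{L-prune} is a form of the Horton--Strahler pruning of a rooted tree; see \cite{KZ}. The graph products of Section~\ref{S-prod}, and their link with complete bipartite subgraphs, come from \cite{SS}.

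Section~\ref{S-lam} contains two lemmas on families of sets, and Section~\ref{S-main} proves the stability theorem. Section~\ref{S-prod} is not needed for that proof. There we recover the upper bounds of \cite{SS} for pairs involving $Q_3(t)$, and we confirm, for finite families, the authors' suspicion that a logarithmic factor can be removed from their general bound. Section~\ref{S-future} lists two questions.

We omit braces in expressions such as $\forb(m,F,G)$, and write $t\cdot F$ for $t$ copies of $F$ placed side by side. Logarithms are to base 2, and implied constants may depend on the forbidden configurations. Results of \cite{SS} are numbered as in its arXiv version.

\section{Laminar Families}\label{S-lam}

All sets and families are finite. A family of sets is \emph{laminar} if any two members are disjoint or one contains the other.

\begin{lem}\label{L-lam}
Let $S_1,\ldots,S_q$ be sets such that for all $i<j$, either $S_i\cap S_j=\emptyset$ or $|S_i\setminus S_j|<t$. Then there is a set $D$ with $|D|\le(t-1)q$ such that the sets $S_i\setminus D$ form a laminar family.
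\end{lem}

\begin{proof}
If $S_i$ meets a later set, let $S_{p(i)}$ be the first such set. Let $D$ be the union of the sets $S_i\setminus S_{p(i)}$, so that $|D|\le(t-1)q$.

An element $x\in S_i\setminus D$ belongs to $S_{p(i)}$ if $p(i)$ is defined, and $p(i)$ is then the next index of a set containing $x$. If $p(i)$ is undefined, no later set contains $x$. Hence the indices $j>i$ with $x\in S_j$ are exactly $p(i),p(p(i)),\ldots$. This list does not depend on $x$, so for $j>i$ the set $S_i\setminus D$ is contained in $S_j$ or disjoint from it.
\end{proof}

Two distinct members of a laminar family are \emph{siblings} if they are properly contained in exactly the same members. Siblings are disjoint, and they remain siblings in any subfamily that contains both.

\begin{lem}\label{L-prune}
A laminar family $\cN$ of nonempty sets can be partitioned into subfamilies $\cM_0,\cM_1,\ldots,\cM_y$ such that no two members of $\cM_0$ are siblings in $\cN$, each $\cM_j$ with $j\ge1$ consists of at least two pairwise disjoint sets, and $|\cM_{j+1}|\le\frac12|\cM_j|$ for $1\le j<y$.
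\end{lem}

\begin{proof}
Empty the family by repeating the following step. If some member has no sibling in the current family, move it to $\cM_0$. Otherwise remove all the minimal members at once, and let them form the next of $\cM_1,\cM_2,\ldots$. Of two siblings in $\cN$, the first to be removed cannot go to $\cM_0$.

When $\cM_j$ is formed, every member has a sibling. Two siblings contain distinct minimal members, so $|\cM_j|\ge2$. A non-minimal member properly contains some member, hence also its sibling, and hence two sets of $\cM_j$. The sets of $\cM_{j+1}$ are pairwise disjoint and were non-minimal at that moment, so $|\cM_j|\ge2|\cM_{j+1}|$.
\end{proof}

\section{Avoiding $Q_3(t)$}\label{S-main}

We use the terminology of \cite{SS}. On a set $C$ of columns, a row is \emph{sparse} if its number of 0's lies between $1$ and $t-1$, and \emph{dense} if it has a 1 and at least $t$ 0's. A sparse row \emph{identifies} the columns of $C$ in which it has a 0.

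\begin{thm}\label{T-main}
Let $t\ge2$ and $A\in\Avoid(m,Q_3(t))$. There are submatrices $A'_1,\ldots,A'_y$ of $A$, on pairwise disjoint sets of columns, and positive integers $k_1,\ldots,k_y$ with the following properties.
\begin{enumerate}
\item We have $k_{j+1}\le\frac12k_j$ for $1\le j<y$, and $y\le\log m$.
\item On some $k_j$ of its rows, every column of $A'_j$ is a column of $I_{k_j}$.
\item Let $C_i^j$ be the set of columns of $A'_j$ that equal the $i$th column of $I_{k_j}$ on these rows. No row of $A'_j$ is dense on $C_i^j$, and each column of $C_i^j$ is identified by a row of $A'_j$ that is sparse on $C_i^j$.
\item $|A|-2tm\le\sum_j|A'_j|\le|A|$.
\end{enumerate}
\end{thm}

If $|A|=\omega(m\log m)$, or even $|A|=\omega(m)$, then (4) gives $|A|=\Theta(\sum|A'_j|)$. Thus Theorem~\ref{T-main} contains \cite[Theorem~4.3]{SS}. As in that paper, $A'_j$ is formed by deleting rows as well as columns, and it need not be simple. We allow $y=0$.

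Here is the plan of the proof. We represent each row by the positions of its less frequent symbol. A first deletion of columns makes the sets of 1's laminar and the sets of 0's laminar. After a second deletion, every column lies in a set of 1's and a set of 0's that cross, and we assign to it a largest such pair. The first set will give the 1 required in (2), and the second will be the identifying row in (3). A third deletion allows us to sort the sets of 1's into levels by Lemma~\ref{L-prune}.

\begin{proof}[Proof of Theorem~\ref{T-main}]
Let $n=|A|$. Call a row \emph{light} if it has at most $n/2$ 1's, and \emph{heavy} otherwise. Let $S_r$ be the set of columns where row $r$ has a 1 if $r$ is light, and a 0 if $r$ is heavy. Then $|S_r|\le n/2$. Any two rows $r,s$ satisfy the following.
\begin{enumerate}
\item[(a)] If both are light or both are heavy, and $|S_r|\le|S_s|$, then $S_r\cap S_s=\emptyset$ or $|S_r\setminus S_s|<t$.
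\item[(b)] If one is light and the other heavy, and neither of $S_r,S_s$ contains the other, then $|S_r\cap S_s|<t$.
\end{enumerate}
Indeed, split the columns into $S_r\cap S_s$, $S_r\setminus S_s$, $S_s\setminus S_r$ and the rest. The last part has size $n-|S_r|-|S_s|+|S_r\cap S_s|\ge|S_r\cap S_s|$. If (a) fails, the four parts have sizes at least $1,t,t,1$, and the rows differ exactly on the middle two. If (b) fails, the sizes are at least $t,1,1,t$, and the rows differ exactly on the first and last. In both cases rows $r$ and $s$ contain $Q_3(t)$.

\smallskip
\noindent\emph{First deletion.}
By (a), Lemma~\ref{L-lam} applies to the sets of the light rows, listed by increasing size, and likewise to those of the heavy rows. Delete the two resulting sets $D$, at most $(t-1)m$ columns in all. From now on $S_r$ denotes what remains of this set. The light rows now give a laminar family $\cL$, the heavy rows give a laminar family $\cH$, and (b) still holds. For each member of $\cL$ fix a light row that gives it, and for each member of $\cH$ fix a heavy row.

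Say that two sets \emph{cross} if they meet and neither contains the other. A crossing pair consists of some $L\in\cL$ and some $H\in\cH$, and it has $|L\cap H|<t$ by (b).

\smallskip
\noindent\emph{Second deletion.}
Suppose that a remaining column $x$ lies in the intersection of no crossing pair. Then the sets $S_r$ containing $x$ form a chain. If the chain is nonempty, its smallest member $S$ determines all the entries of $x$, because $x\in S_r$ if and only if $S\subseteq S_r$. As $A$ is simple, there are at most $m+1$ such columns, counting one for the empty chain. Discard them, leaving $\cL$ and $\cH$ unchanged.

For every other column $x$, choose a crossing pair $L(x)\in\cL$, $H(x)\in\cH$ with $x\in L(x)\cap H(x)$ and with $|L(x)|+|H(x)|$ as large as possible. For $L\in\cL$ we claim that
\[
L\supsetneq L(x)\iff L\supseteq H(x).
\]
If $L\supsetneq L(x)$, then $L$ meets $H(x)$ and is not contained in it. By maximality $L$ does not cross $H(x)$, so $L\supseteq H(x)$. Conversely, if $L\supseteq H(x)$, then $L$ meets $L(x)$ and is not contained in it, so $L\supsetneq L(x)$ by laminarity. It follows that
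\begin{equation}\label{E-sib}
\text{if $H(x)=H(x')$, then $L(x)$ and $L(x')$ are equal or are siblings in $\cL$.}\tag{$*$}
\end{equation}

\smallskip
\noindent\emph{Third deletion.}
Apply Lemma~\ref{L-prune} to the family $\cN\subseteq\cL$ of all the sets $L(x)$, and discard the columns $x$ with $L(x)\in\cM_0$. Fix $H\in\cH$. By \eqref{E-sib}, the columns discarded here that have $H(x)=H$ all have the same set $L(x)$. They lie in its intersection with $H$, so there are fewer than $t$ of them. This step therefore costs at most $(t-1)m$ columns.

\smallskip
For $1\le j\le y$, let $A'_j$ consist of the columns $x$ with $L(x)\in\cM_j$, restricted to the rows of their sets $L(x)$ and $H(x)$. Put $k_j=|\cM_j|$. The three deletions removed at most $(t-1)m+(m+1)+(t-1)m\le2tm$ columns, which proves (4). Lemma~\ref{L-prune} gives $k_{j+1}\le\frac12k_j$, and if $y\ge1$ it gives $2^y\le k_1\le m$. This proves (1).

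The sets in $\cM_j$ are pairwise disjoint, so their rows satisfy (2). The classes $C_i^j$ are the sets $C_L=\{x:L(x)=L\}\subseteq L$ for $L\in\cM_j$, and each light row of $A'_j$ is constant on each class.

It remains to consider a heavy row of $A'_j$, say that of $H(x)$. The set $H(x)$ crosses $L(x)$, so it is contained in none of the disjoint sets $L\in\cM_j$. By (b), each $L\in\cM_j$ has $L\subseteq H(x)$ or $|L\cap H(x)|<t$. Thus on $C_L$ the row is identically 0 or has fewer than $t$ 0's, and it is not dense. For $L=L(x)$ the second alternative holds and the row has a 0 in column $x$, so it is sparse and identifies $x$. This proves (3).
\end{proof}

\section{Product Constructions}\label{S-prod}

In this section a bipartite graph $G$ comes with an ordered pair of vertex classes $(U,V)$, and copies of subgraphs must respect the classes. Let $P(G)$ be the vertex-edge incidence matrix of $G$ with the rows of $V$ complemented. This is the product $I\times_GI^c$ of \cite{SS}. It is a simple submatrix of $I_{|U|}\times I^c_{|V|}$, so it avoids $Q_3(t)$. If $\Gamma$ is a subgraph of $G$, then $P(\Gamma)\prec P(G)$.

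Stopping the proof of Theorem~\ref{T-main} after the second deletion gives a statement that is convenient for applications.

\begin{thm}\label{T-graph}
For every $A\in\Avoid(m,Q_3(t))$ there is a bipartite graph $G$ on $m$ vertices such that $P(K)\prec A$ for each component $K$ of $G$, and
\[
|A|\le(t-1)e(G)+tm+1.
\]
\end{thm}

\begin{proof}
Let $U$ be the set of light rows and $V$ the set of heavy rows. For each column $x$ that survives the second deletion, join the row of $L(x)$ to the row of $H(x)$. At most $tm+1$ columns have been deleted, and each edge arises from fewer than $t$ columns, which gives the inequality.

Statement \eqref{E-sib} also holds with $\cL$ and $\cH$ exchanged, by the same proof. So in a component $K$ the sets of the light rows are pairwise siblings, hence disjoint, and the same is true of the heavy rows. The rows of $K$, together with one column for each edge of $K$, therefore form $P(K)$.
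\end{proof}

Let $z(m,\Gamma)$ be the largest number of edges in an $m$-vertex bipartite graph with no copy of $\Gamma$. A copy of a connected graph lies in a single component, so Theorem~\ref{T-graph} has the following consequence.

\begin{cor}\label{C-upper}
If $\Gamma$ is a connected bipartite graph and $F\prec P(\Gamma)$, then
\[
\forb(m,Q_3(t),F)\le(t-1)z(m,\Gamma)+tm+1.
\]
\end{cor}

Every forest extends to a tree $\Gamma$, and trees have $z(m,\Gamma)=O(m)$. Hence $\forb(m,Q_3(t),F)=O(m)$ whenever $F$ is a configuration of the matrix $P$ of a forest. Taking $k$ disjoint stars with $t$ edges each, centred in $U$ or in $V$, gives the linear bounds of Anstee and Koch \cite{AK} for $F=t\cdot I_k$ and $F=t\cdot I_k^c$. The forest with edges $u_1v$, $u_2v$, $u_3w$ gives the linear bound of \cite[Theorem~6.1]{SS} for
\[
F_9=\begin{bmatrix}1&0&0\\0&1&0\\0&0&1\\0&0&1\end{bmatrix},
\]
which appears on the rows $u_1,u_2,u_3,v$.

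Next let $K_{r,s}$ have $r$ vertices in $U$ and $s$ vertices in $V$, so that $P(K_{r,s})=I_r\times I_s^c$. K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} proved that $z(m,K_{r,s})=O(m^{2-1/s})$ and that $z(m,K_{2,2})=\Theta(m^{3/2})$. Corollary~\ref{C-upper} thus yields
\[
\forb(m,Q_3(t),I_r\times I_s^c)=O(m^{2-1/s}),
\]
which is \cite[Theorem~4.10]{SS}. The construction in \cite[Theorem~4.12]{SS} provides a matching lower bound in terms of $z$.

\begin{cor}\label{C-Krs}
For $r,s\ge2$,
\[
z(m,K_{r,s})\le\forb(m,Q_3(t),I_r\times I_s^c)\le(t-1)z(m,K_{r,s})+tm+1.
\]
In particular, $\forb(m,Q_3(2),I_2\times I_2)=z(m,K_{2,2})+O(m)=\Theta(m^{3/2})$.
\end{cor}

\begin{proof}
For the lower bound it is enough to show that $I_r\times I_s^c\prec P(G)$ forces a $K_{r,s}$ in $G$. A row of the first factor and a row of the second have a common 1 and a common 0, so they lie in different classes of $G$. If the first factor lies in $V$ and the second in $U$, then $r=s=2$ and we may exchange the factors. So we may assume that the first lies in $U$ and the second in $V$. The $rs$ columns are then the edges of a $K_{r,s}$.
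\end{proof}

For a family $\cF$ containing $Q_3(t)$, Sali and Spiro \cite[Corollary~4.9]{SS} give the bound $\forb(m,\cF)=O(\max\{|\tilde A|,m\}\log m)$. Here $\tilde A$ is a largest matrix in $\Avoid(m,\cF)$ with the structure described in (2) and (3) of Theorem~\ref{T-main}. They suspected that the factor $\log m$ is unnecessary. Every $P(G)$ has this structure, so the next result confirms their suspicion when $\cF$ is finite.

\begin{thm}\label{T-finite}
Let $\cF$ be a finite family containing $Q_3(t)$, and let $g(m)$ be the largest number of edges of a bipartite graph $G$ with $P(G)\in\Avoid(m,\cF)$. Then
\[
g(m)\le\forb(m,\cF)\le2(t-1)g(m)+O(m).
\]
\end{thm}

\begin{proof}
The first inequality is immediate. Choose $\ell$ so that each $a\times b$ matrix in $\cF$ has $a+2b\le\ell$. If a member of $\cF$ is a configuration of some $P(G)$, then it is a configuration of $P(\Gamma)$ for a subgraph $\Gamma$ of $G$ on at most $\ell$ vertices.

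Apply Theorem~\ref{T-graph} to $A\in\Avoid(m,\cF)$. Let $K$ be a component with $v$ vertices and $dv$ edges, where $d$ is as large as possible. Then $|A|\le(t-1)dm+tm+1$, so it suffices to prove that $g(m)\ge(d-c)m/2$ for a constant $c$.

We trim $K$ as follows. While some connected graph on at most $\ell$ vertices has a copy but does not have $\ell$ disjoint copies, delete the vertices of a maximal collection of disjoint copies. This destroys all copies of that graph and removes fewer than $\ell^2$ vertices. So at most $c=c(\ell)$ vertices are removed in total, and the remaining graph $K'$ has at least $(d-c)v$ edges. We may assume that $d>c$.

Let $G'$ be an $m$-vertex subgraph of a disjoint union of copies of $K'$ that includes $\lfloor m/v\rfloor\ge m/(2v)$ whole copies. Let $\Gamma$ be a subgraph of $G'$ on at most $\ell$ vertices. Each component of $\Gamma$ has $\ell$ disjoint copies in $K'$, so $\Gamma$ can be embedded in $K'$ one component at a time. Hence $P(\Gamma)\prec P(K)\prec A$. It follows that $P(G')$ avoids $\cF$, and $g(m)\ge e(G')\ge(d-c)m/2$.
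\end{proof}

\section{Future Directions}\label{S-future}

For $t=2$ the two bounds in Corollary~\ref{C-Krs} differ by a linear term. For larger $t$ there is also a factor $t-1$ between them.

\begin{quest}
For $t\ge3$ and $r,s\ge2$, does $\forb(m,Q_3(t),I_r\times I_s^c)/z(m,K_{r,s})$ converge, and if so, to what limit?
\end{quest}

Theorems~\ref{T-main} and \ref{T-graph} hold for all matrices avoiding $Q_3(t)$, but the trimming step in the proof of Theorem~\ref{T-finite} needs a bound on the sizes of the forbidden configurations.

\begin{quest}
Is $\forb(m,\cF)=O(g(m)+m)$ for every infinite family $\cF$ containing $Q_3(t)$?
\end{quest}

\begin{thebibliography}{9}

\bibitem{AFS}
R.~P. Anstee, R.~Ferguson and A.~Sali, Small forbidden configurations II, \emph{Electron. J. Combin.} \textbf{8} (2001), R4.

\bibitem{AK}
R.~P. Anstee and C.~L. Koch, Forbidden families of configurations, \emph{Australas. J. Combin.} \textbf{59} (2014), 361--377; arXiv:1307.1148.

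\bibitem{AKLSS}
R.~P. Anstee, B.~Kreiswirth, B.~Li, A.~Sali and J.~Seok, Stability theorems for forbidden configurations, arXiv:2411.07697.

\bibitem{survey}
R.~P. Anstee and A.~Sali, A survey of forbidden configuration results, \emph{Electron. J. Combin.}, Dynamic Survey DS20.

\bibitem{EG}
J.~Edmonds and R.~Giles, A min-max relation for submodular functions on graphs, \emph{Ann. Discrete Math.} \textbf{1} (1977), 185--204.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{KZ}
Y.~Kovchegov and I.~Zaliapin, Random self-similar trees: a mathematical theory of Horton laws, arXiv:1905.02629.

\bibitem{SS}
A.~Sali and S.~Spiro, Forbidden families of minimal quadratic and cubic configurations, \emph{Electron. J. Combin.} \textbf{24}(2) (2017), P2.48; arXiv:1703.05602.

\end{thebibliography}

\end{document}
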